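\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Pk}{\mathcal{P}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}

\title[CAT(0) spaces of small volume growth]
{A short proof of the asymptotic topological regularity of CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nagano proved that a purely $n$-dimensional, proper, geodesically complete
$\CAT(0)$ space of volume growth less than $3/2$ is homeomorphic to $\R^n$.
We give a short proof of this theorem, and of its three companion theorems,
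from a packing inequality for balls.
For homology manifolds the proof works for every volume growth less than $2$.
\end{abstract}

\maketitle

\section{Introduction}

The Cartan--Hadamard theorem fails for $\CAT(0)$ spaces.
Such a space need not be a manifold, and in each dimension $n \ge 5$
Davis--Januszkiewicz \cite{DJ} found $\CAT(0)$ topological manifolds
that are not homeomorphic to $\R^n$.
Nagano \cite{N3} showed that a bound on the growth of volume
excludes both phenomena.
The purpose of this paper is to simplify the proofs of his theorems.

\subsection{Main results}

Let $U_r(p)$ be the open ball of radius $r$ around $p$,
let $\Haus^n$ be the $n$-dimensional Hausdorff measure,
and let $\omega_n$ be the measure of the unit ball of $\R^n$.
The \emph{volume growth} of a metric space $X$ is the number
\[
\G_0^n(X) := \limsup_{t \to \infty} \frac{\Haus^n(U_t(p))}{\omega_n t^n},
\]
which is the same for all $p \in X$.
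We call $X$ \emph{purely $n$-dimensional} if all its non-empty open subsets
have topological dimension $n$.
We write $C_0(Z)$ for the Euclidean cone over $Z$,
and $T$ for the space of three points at mutual distance $\pi$.

We prove Theorems 1.1--1.4 of \cite{N3}, under the same numbers.
In the first three,
\emph{$X$ is a purely $n$-dimensional, proper, geodesically complete
$\CAT(0)$ space}, and $n \ge 1$.

\begin{thm}\label{thm: bilip}
Let $\epsilon > 0$, and put
$\delta := \bigl( \epsilon / (8\sqrt{n}\,(1+\epsilon)) \bigr)^{2n}$.
If $\G_0^n(X) < 1+\delta$, then there is a $(1+\epsilon)$-bi-Lipschitz
homeomorphism from $X$ onto $\R^n$.
\end{thm}

The central result is the following.

\begin{thm}\label{thm: main}
If $\G_0^n(X) < 3/2$, then $X$ is homeomorphic to $\R^n$.
\end{thm}

At the threshold there is exactly one exception.

\begin{thm}\label{thm: critical}
If $\G_0^n(X) = 3/2$, then $X$ is homeomorphic to $\R^n$
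or isometric to $\R^{n-1} \times C_0(T)$.
\end{thm}

For homology manifolds the threshold is higher.

\begin{thm}\label{thm: hm}
Every complete $\CAT(0)$ homology $n$-manifold $X$ with $\G_0^n(X) < 2$
is homeomorphic to $\R^n$.
\end{thm}

In \cite{N3}, the constant $\delta$ of Theorem \ref{thm: bilip} is not explicit,
and Theorem \ref{thm: hm} has $3/2+\delta(n)$, with an unspecified
$\delta(n) > 0$, in place of $2$.
Thus the constant $c_n$ of \cite[Problem 1.1]{N3} is at least $2$.

\subsection{Relations with earlier work}

The proofs in \cite{N3} identify the asymptotic cone of $X$ with the cone over
the Tits boundary, and compute the volume of that boundary by the volume
convergence theorem of \cite{N1}.
They then apply four pinching theorems for $\CAT(1)$ spaces
from \cite{LN2,N1,N2},
and return to $X$ by the theory of strainer maps of \cite{LN1},
including the homotopic stability of their fibers.
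Cavallucci--Sambusetti \cite{CS2} build on this approach.
They obtain the threshold $2$ under a different hypothesis,
namely that $X$ is quasi-isometric to $\R^n$.

Our arguments involve no Tits boundary, volume convergence, pinching theorem
or strainer map, and they use no statement of \cite{N3}.
They do retain its two general topological inputs,
which we do not reprove:
the recognition of manifolds by their spaces of directions \cite{LN2},
and the characterization of $\R^n$ by simple connectivity at infinity.
Neither involves volume, and Theorem \ref{thm: bilip} needs neither.
All quoted results are stated in Section 2.

Several ideas are borrowed.
Counting disjoint hemispheres and covering a link by two balls
come from Lytchak--Nagano \cite[Theorems 1.5 and 8.3]{LN2}.
Lemmas \ref{lem: radial} and \ref{lem: half} are forms of known
$1$-Lipschitz surjections onto spheres and suspensions
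(\cite[Proposition 11.3]{LN1}, \cite[Section 2]{CS2}).
The overlap estimate \eqref{eqn: overlap} adapts
\cite[Proposition 6.4]{N3},
and compactness under packing conditions is studied in \cite{CS1}.
Transferring discs between nearby spaces is a standard device \cite{P}.
The fundamental group step in Lemma \ref{lem: sphere} (2) is an elementary case
of a theorem of Dranishnikov--Katz--Rudyak \cite{DKR}.
Busemann coordinates are used in \cite{N3,N4},
and the two models in the proof of Theorem \ref{thm: critical}
are the cones over those found in \cite{N2}.

\subsection{Outline of the proof of Theorem \ref{thm: main}}

We replace the bound $\G_0^n(X) \le c$ by the following consequence:
disjoint balls of radii $r_j$ in a ball of radius $R$ satisfy
$\sum r_j^n \le cR^n$.
This inequality concerns only finitely many distances,
so it passes to all tangent cones and blow-downs of $X$.
\begin{enumerate}
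\item
Three directions at mutual angle $\pi$ allow us to pack three Euclidean
half-balls into one ball. This forces $c \ge 3/2$.
\item
Hence, for $c < 3/2$, each link is covered by two contractible balls,
and \emph{every} space satisfying the inequality is a manifold.
\item
In particular, a blow-down $Y$ of $X$ is a manifold.
If $n \ge 3$, then a loop in $Y$ can be contracted away from the base point.
Copying the contraction to $X$ shows that $X$ is simply connected at infinity.
\end{enumerate}

\subsection{Organization}

Section 2 collects the quoted results.
Sections 3, 4 and 5 carry out steps (1), (3) and (2), respectively.
The four theorems are deduced in Section 6.

\section{Preliminaries}

\subsection{Geodesically complete spaces}

The facts in this paragraph are standard;
see \cite{BH} and \cite[Sections 3--5]{LN1}.
We write $B_r(p)$ and $S_r(p)$ for closed balls and spheres.
Convergence means pointed Gromov--Hausdorff convergence of proper spaces.
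The class of proper, geodesically complete $\CAT(0)$ spaces is closed
under limits.
Let $Y$ be in this class, and let $y \in Y$.
The space of directions $\Sigma_yY$ is a compact, geodesically complete
$\CAT(1)$ space, and so are its iterated spaces of directions.
The tangent cone $T_yY = C_0(\Sigma_yY)$ is the limit of $(\lambda Y,y)$
as $\lambda \to \infty$.
The map $\log_y \colon Y \to T_yY$ is a $1$-Lipschitz surjection
that preserves the distance from the base point.
In a $\CAT(1)$ space, open balls of radius $\pi$ and closed balls of
smaller radius are contractible.

\begin{thm}[{\cite[Theorems 1.1--1.3]{LN1}}]\label{thm: dim}
In a proper, geodesically complete $\CAT(0)$ space,
the topological and Hausdorff dimensions of any open subset agree.
If the space is purely $n$-dimensional,
then the points with tangent cone isometric to $\R^n$ are dense.
\end{thm}

\subsection{Manifolds}

Manifolds are topological and have no boundary.

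\begin{thm}[{\cite[Theorem 1.1]{LN2}}]\label{thm: local}
Let $Z$ be a connected, locally compact space with an upper curvature bound.
If all its spaces of directions are homotopy equivalent to $\Sph^{m-1}$,
then $Z$ is an $m$-manifold.
\end{thm}

We call a space \emph{simply connected at infinity} if for every compact set $K$
there is a compact set $K' \supset K$ such that all loops outside $K'$
are null-homotopic outside $K$.
The next theorem is classical for $n \le 2$.
It is due to Stallings and Siebenmann for $n \ge 5$,
to Freedman for $n = 4$,
and to Edwards for $n = 3$, given the Poincar\'e conjecture;
see the survey \cite[Section 5]{G}.

\begin{thm}\label{thm: stallings}
A contractible $n$-manifold is homeomorphic to $\R^n$
if $n \le 2$ or if it is simply connected at infinity.
\end{thm}

A \emph{homology $n$-manifold} is a locally compact, separable metric space
with the same integral local homology as $\R^n$ at each point.
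The following is needed only for Theorems \ref{thm: critical} and \ref{thm: hm}.

\begin{lem}[{\cite[Section 2 and Lemmas 3.1, 3.3]{LN2}}]\label{lem: hm}
A complete $\CAT(0)$ homology $n$-manifold is proper, geodesically complete
and purely $n$-dimensional.
Every limit of such spaces is a homology $n$-manifold.
\end{lem}

\section{Packings and volume growth}

\subsection{Radial maps}

A map $f \colon Y \to \R^n$ is \emph{radial at $o \in Y$}
if it is a $1$-Lipschitz surjection with $|f(y)| = d(o,y)$ for all $y$.

\begin{lem}\label{lem: radial}
If $(Y_i,o_i)$ converges to $(Y,o)$ and each $Y_i$ has a radial map at $o_i$,
then $Y$ has a radial map at $o$.
A purely $n$-dimensional, proper, geodesically complete $\CAT(0)$ space
has a radial map at every point.
\end{lem}

\begin{proof}
The given maps $f_i$ subconverge by the Arzel\`a--Ascoli theorem.
The limit is surjective because $f_i^{-1}(a) \subset S_{|a|}(o_i)$
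for every $a \in \R^n$, and so it is radial.
For the second claim, $\log_o$ is radial whenever $T_oY = \R^n$.
Such points are dense by Theorem \ref{thm: dim},
so the first claim applies.
\end{proof}

For a bounded open subset $V$ of a metric space, put
\[
\mu(V) := \sup \sum_j r_j^n,
\]
where the supremum is over finite families of disjoint balls
$U_{r_j}(y_j) \subset V$.
The function $\mu$ is monotone, and it is superadditive on disjoint sets.
For $A \subset \R^n$, put $|A| := \Haus^n(A)/\omega_n$.

Let $f \colon Y \to \R^n$ be radial, and let $A \subset \R^n$ be bounded and open.
By Vitali's theorem, finitely many disjoint balls fill $A$
up to arbitrarily small measure.
Choose a preimage of each center.
The balls with the same radii around these preimages are disjoint
and lie in $f^{-1}(A)$, since $f$ is $1$-Lipschitz.
Hence
\begin{equation}\label{eqn: lift}
\mu(f^{-1}(A)) \ge |A|.
\end{equation}
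Suppose moreover that $0 < r \le d(x,y)/2$,
and that $A$ contains $U_r(f(x))$ and $U_r(f(y))$.
Then $U_r(x)$, $U_r(y)$ and the preimage of
$A - (B_r(f(x)) \cup B_r(f(y)))$ are disjoint open subsets of $f^{-1}(A)$.
The first two contribute at least $r^n$ each.
Applying \eqref{eqn: lift} to the third, we get
\begin{equation}\label{eqn: overlap}
\mu(f^{-1}(A)) \ge |A| + |U_r(f(x)) \cap U_r(f(y))|.
\end{equation}

\subsection{A compact class of spaces}

\begin{defn}
Let $\Pk_n(c)$ be the class of purely $n$-dimensional, proper,
geodesically complete $\CAT(0)$ spaces $Y$ such that
$\mu(U_R(o)) \le cR^n$ for all $o \in Y$ and $R > 0$.
\end{defn}

In a geodesically complete $\CAT(0)$ space, the balls $U_{r_j}(y_j)$
are disjoint and contained in $U_R(o)$ if and only if
\begin{equation}\label{eqn: config}
d(y_j,y_k) \ge r_j + r_k \quad (j \ne k), \qquad d(o,y_j) + r_j \le R.
\end{equation}

\begin{lem}\label{lem: growth}
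A purely $n$-dimensional, proper, geodesically complete $\CAT(0)$ space $X$
with $\G_0^n(X) \le c$ belongs to $\Pk_n(c)$.
\end{lem}

\begin{proof}
A radial map at $y$ sends $U_r(y)$ onto a Euclidean $r$-ball,
so $\Haus^n(U_r(y)) \ge \omega_n r^n$.
Assume \eqref{eqn: config}, and let $t \ge 1$.
Extend each geodesic $oy_j$ beyond $y_j$ to $t$ times its length.
By the $\CAT(0)$ inequality,
the new endpoints satisfy \eqref{eqn: config} with the radii $tr_j$ and $tR$.
Thus $\omega_n t^n \sum r_j^n \le \Haus^n(U_{tR}(o))$.
Letting $t \to \infty$ gives $\sum r_j^n \le cR^n$.
\end{proof}

\begin{lem}\label{lem: compact}
The class $\Pk_n(c)$ is invariant under rescaling,
and every pointed sequence in it subconverges to a member of $\Pk_n(c)$.
In particular, it contains the tangent cones of its members.
\end{lem}

\begin{proof}
Scale invariance is clear.
In a member of $\Pk_n(c)$, a $2r$-separated subset of an $R$-ball has
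at most $c(1+R/r)^n$ points.
So Gromov's precompactness theorem gives a sublimit $Y$,
which is proper, geodesically complete and $\CAT(0)$.
A configuration \eqref{eqn: config} in $Y$ can be copied to the approximating
spaces after an arbitrarily small decrease of the $r_j$.
Hence $\mu(U_R(o)) \le cR^n$ holds in $Y$,
and so $Y$ has Hausdorff dimension at most $n$.
By Lemma \ref{lem: radial}, every ball of $Y$ has a Lipschitz surjection
onto a ball of $\R^n$.
By Theorem \ref{thm: dim}, $Y$ is purely $n$-dimensional.
\end{proof}

\subsection{Half-spaces}

A \emph{$k$-pod} is a set of $k$ points at mutual distance at least $\pi$;
a $3$-pod is a \emph{tripod}.
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$,
and let $H := \{ a \in \R^n \mid \langle a,e_n \rangle > 0 \}$.

\begin{lem}\label{lem: half}
Let $Y \in \Pk_n(c)$, and suppose that $\Sigma_oY$ contains a $k$-pod.
Then there are radial maps $f_1,\dots,f_k$ at $o$ such that the sets
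$f_i^{-1}(H)$ are pairwise disjoint. Moreover, $k \le 2c$.
\end{lem}

\begin{proof}
Put $C := T_oY$, and regard a direction $v \in \Sigma_oY$ as a unit vector of $C$.
For $w \in C$, let $\Phi(w)$ be the point at distance $1$ from $w$
on the ray from $w$ asymptotic to $[0,\infty)v$.
The map $\Phi \colon C \to C$ is $1$-Lipschitz by the convexity of the metric,
and it is surjective because rays extend backwards.
The point $w$ and the ray $[0,\infty)v$ lie in a flat convex sector or in a line,
and there $\Phi(w) = w+v$. Hence
\[
d(v,\Phi(w)) = |w|, \qquad |\Phi(w)|^2 = |w|^2 + 2|w|\cos\angle(w,v) + 1.
\]
By Lemmas \ref{lem: compact} and \ref{lem: radial},
there is a map $g \colon C \to \R^n$ radial at $v$.
After an orthogonal transformation, $g(0) = -e_n$.
The first identity shows that $g \circ \Phi$ is radial at $0$.
Since $g$ is $1$-Lipschitz, we have $|g(\Phi(w)) + e_n| \le |\Phi(w)|$.
Squaring and using the second identity, we find
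\[
\langle g(\Phi(w)), e_n \rangle \le |w| \cos\angle(w,v).
\]
Thus $f := g \circ \Phi \circ \log_o$ is radial at $o$,
and every point of $f^{-1}(H)$ is seen from $o$ at an angle less than $\pi/2$
with $v$.

Do this for each direction of the $k$-pod.
The resulting sets $f_i^{-1}(H)$ are disjoint by the triangle inequality
for angles.
By \eqref{eqn: lift},
\begin{equation}\label{eqn: count}
cR^n \ge \mu(U_R(o)) \ge \sum_{i=1}^k \mu\bigl( f_i^{-1}(H \cap U_R(0)) \bigr)
\ge \frac{k}{2} R^n
\end{equation}
for every $R > 0$.
\end{proof}

\section{Homotopy at infinity}

A \emph{blow-down} of $X$ is a limit $(Y,o)$ of $(\lambda_i X,p)$,
where $p \in X$ and $\lambda_i \to 0$.

\begin{prop}\label{prop: infinity}
Let $X$ be a proper $\CAT(0)$ space.
If $X$ and one of its blow-downs are $n$-manifolds,
then $X$ is homeomorphic to $\R^n$.
\end{prop}

\begin{proof}
By Theorem \ref{thm: stallings}, we may assume $n \ge 3$,
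and it suffices to show that $X$ is simply connected at infinity.
Let $(Y,o)$ be the given blow-down.
In a chart of $Y$, choose a closed coordinate ball $D$ and $\rho > 0$ with
$U_\rho(o) \subset D \subset U_{1/2}(o)$.
Since $Y$ and $\Sph^{n-1}$ are simply connected,
so is $Y-D$, by van Kampen's theorem.
Composing with the radial retraction onto $B_1(o)$, we see that
every loop in $B_1(o) - U_{1/2}(o)$ bounds a disc in $B_1(o) - U_\rho(o)$.

Put $\epsilon := \rho/100$.
For large $i$, the ball $B_1(p) \subset \lambda_i X$ and the ball $B_1(o)$
embed in a common metric space, at Hausdorff distance less than $\epsilon$
and with $d(p,o) < \epsilon$.
We claim that every loop $\sigma$ in $S_1(p) \subset \lambda_i X$
contracts outside $U_{\rho/2}(p)$.

Divide $\sigma$ into arcs of diameter less than $\epsilon$,
and replace their endpoints by $\epsilon$-close points of $B_1(o)$.
Joining these by geodesics gives a loop $\tau$ in $B_1(o)$
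with $d(\sigma(s),\tau(s)) < 5\epsilon$ for all $s$.
This loop avoids $U_{1/2}(o)$, so it extends to a map $h$ of the disc into
$B_1(o) - U_\rho(o)$.
Triangulate the disc so that the $h$-images of the triangles and the
$\sigma$-images of the boundary edges have diameter less than $\epsilon$.

Define $g := \sigma$ on the boundary.
For an interior vertex $w$, let $g(w) \in B_1(p)$ be $\epsilon$-close to $h(w)$.
Map the remaining edges to geodesics.
If $w$ is a vertex of a triangle, then $g$ sends the boundary of this triangle
into the convex ball $U_{12\epsilon}(g(w))$.
Extend $g$ over the triangle inside that ball.
Since $d(p,g(w)) \ge \rho - 6\epsilon$ for all vertices $w$,
the disc $g$ avoids $U_{\rho/2}(p)$.
This proves the claim.

In the metric of $X$, every loop outside $B_{1/\lambda_i}(p)$
can be pushed radially into $S_{1/\lambda_i}(p)$,
and then contracted outside $U_{\rho/(2\lambda_i)}(p)$.
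As $\rho/(2\lambda_i) \to \infty$, the proof is complete.
\end{proof}

\section{Manifold recognition}

Theorem \ref{thm: main} needs only case (1) of the two statements in this section.

\subsection{A sphere lemma}

\begin{lem}\label{lem: sphere}
Let $Z$ be a $\CAT(1)$ space that is a closed connected $m$-manifold, $m \ge 1$.
Then $Z$ is homotopy equivalent to $\Sph^m$ in each of the following cases:
\begin{enumerate}
\item $Z$ contains no tripod;
\item $Z$ contains no $4$-pod and has the integral homology of $\Sph^m$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $m \ge 2$.
It suffices to show that $Z$ is a simply connected homology sphere.
The contractible balls $O_i := U_\pi(v_i)$ around the points $v_i$ of a maximal
$\pi$-separated set cover $Z$.
Allowing repetitions, there are two of them in case (1) and three in case (2).
By van Kampen's theorem, each component of $O_1 \cup O_2$
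has free fundamental group.

(1) Since $Z = O_1 \cup O_2$, all cup products of classes of positive degree
vanish.
Poincar\'e duality modulo $2$ gives $H^1(Z;\Z/2) = 0$,
so the free group $\pi_1(Z)$ is trivial.
Now $Z$ is orientable, and duality over every field shows that
$Z$ is a homology sphere.

(2) The compact set $Z - (O_1 \cup O_2)$ lies in a closed ball $K := B_r(v_3)$
with $r < \pi$.
As $K$ is compact and contractible, $Z-K$ is acyclic by Alexander duality.
So $\pi_1(Z-K)$ is perfect, and it has trivial image in any free group.
Since $Z-K \subset O_1 \cup O_2$, its image in $\pi_1(Z)$ is trivial.
The Mayer--Vietoris sequence of $Z = O_3 \cup (Z-K)$ shows that
$O_3 - K$ is connected.
Van Kampen's theorem now gives $\pi_1(Z) = 1$.
\end{proof}

\subsection{Induction on links}

The case (1) below follows the proof of \cite[Theorem 1.5]{LN2}.

\begin{prop}\label{prop: manifold}
Let $Y \in \Pk_n(c)$ with $c < 2$.
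Then $Y$ is an $n$-manifold in each of the following cases:
\begin{enumerate}
\item no space of directions of $Y$ contains a tripod;
\item $Y$ is a homology $n$-manifold.
\end{enumerate}
\end{prop}

\begin{proof}
Call the spaces $\Sigma_yY$ \emph{links of order $0$}.
If $Z$ is a link of order $j$, call the spaces $\Sigma_vZ$
links of order $j+1$.
The tangent cone of $\R^j \times C_0(Z)$ at $(0,v)$ is
$\R^{j+1} \times C_0(\Sigma_vZ)$.
Hence, for every link $Z$ of order $j \le n-1$,
the space $\R^j \times C_0(Z)$ is an iterated tangent cone of $Y$,
and it belongs to $\Pk_n(c)$.
In particular, $Z$ has at least two points,
and it has no $4$-pod by Lemma \ref{lem: half}.
Put $m := n-1-j$.

In case (1), no link contains a tripod.
Indeed, a tripod in $\Sigma_vZ$ gives three geodesics of length $\pi/2$ from $v$,
whose endpoints form a tripod in $Z$ by the $\CAT(1)$ inequality.
In case (2), $\R^j \times C_0(Z)$ is a homology $n$-manifold
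by Lemma \ref{lem: hm}.
Its local homology at the origin shows that $Z$ has the homology of $\Sph^m$.

We prove by induction on $m$ that $Z$ is homotopy equivalent to $\Sph^m$.
If $m = 0$, then $Z$ contains no non-trivial geodesic,
because $\R^{n-1} \times C_0(Z)$ has dimension $n$.
So its points are at mutual distance $\pi$,
and in both cases there are exactly two of them.

Let $m \ge 1$.
By induction, every $\Sigma_vZ$ is homotopy equivalent to $\Sph^{m-1}$.
In particular, a geodesic of length $\pi$ starts at every point of $Z$.
Two distinct components of $Z$ would therefore contain a $4$-pod,
so $Z$ is connected.
By Theorem \ref{thm: local}, $Z$ is a closed $m$-manifold,
and Lemma \ref{lem: sphere} completes the induction.

Taking $m = n-1$, we may apply Theorem \ref{thm: local} to $Y$.
\end{proof}

\section{Asymptotic topological regularity}

\subsection{Proof of Theorem \ref{thm: bilip}}

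Put $\eta := 4\delta^{1/n}$ and
$\alpha := 4\sqrt{n\eta} = \epsilon/(1+\epsilon)$; note that $\eta < 1/16$.
Fix $p \in X$ and a radial map $f$ at $p$, and write $|x| := d(p,x)$.
By Lemma \ref{lem: growth}, $X \in \Pk_n(1+\delta)$.

For $x \ne y$, let $t := \max\{|x|,|y|\}$ and $r := d(x,y)/2 \le t$.
By \eqref{eqn: overlap} with $A = U_{2t}(0)$, we have
$|U_r(f(x)) \cap U_r(f(y))| \le \delta (2t)^n$.
This intersection contains an open ball of radius $r - |f(x)-f(y)|/2$.
Therefore
\begin{equation}\label{eqn: approx}
d(x,y) \le |f(x)-f(y)| + \eta \max\{|x|,|y|\}.
\end{equation}

For each unit vector $u \in \R^n$ there is a ray $\gamma_u$ from $p$
with $f(\gamma_u(t)) = tu$.
Indeed, $f$ maps the geodesic from $p$ to a point of $f^{-1}(ku)$
isometrically onto $[0,k]u$, and these geodesics subconverge as $k \to \infty$.
Consider the convex Busemann functions
\[
b_j(x) := \lim_{t \to \infty} \bigl( d(x,\gamma_{e_j}(t)) - t \bigr)
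\]
and the map $F := -(b_1,\dots,b_n)$.
We claim that
\begin{equation}\label{eqn: busemann}
0 \le b_j(x) + \langle f(x),e_j \rangle \le \sqrt{2\eta}\,|x|.
\end{equation}
The lower bound holds because $f$ is $1$-Lipschitz.
The limit defining $b_j$ is non-increasing,
so for $t \ge |x| > 0$ the estimate \eqref{eqn: approx} gives
\[
b_j(x) \le |f(x) - te_j| - t + \eta t
\le -\langle f(x),e_j \rangle + \frac{|x|^2}{2t} + \eta t.
\]
The choice $t = |x|/\sqrt{2\eta}$ proves the upper bound.

Let $\sigma \colon \R \to X$ be a geodesic line.
Along some sequence $s \to \infty$, the vectors $f(\sigma(\pm s))/s$
converge to unit vectors $u_\pm$.
By \eqref{eqn: approx}, $|u_+ - u_-| \ge 2-\eta$,
and hence $|u_+ + u_-| \le 2\sqrt{\eta}$.
The convexity of $b_j \circ \sigma$ and \eqref{eqn: busemann} give,
for every $t > 0$,
\[
\langle u_-,e_j \rangle - \sqrt{2\eta}
\le \frac{b_j(\sigma(t)) - b_j(\sigma(0))}{t}
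\le -\langle u_+,e_j \rangle + \sqrt{2\eta}.
\]
Since $2+\sqrt{2} < 4$, it follows that
\begin{equation}\label{eqn: straight}
|F(\sigma(t)) - F(\sigma(0)) - tu_+| \le \alpha t.
\end{equation}
Any two points lie on a line, so
\[
(1-\alpha)\, d(x,y) \le |F(x)-F(y)| \le (1+\alpha)\, d(x,y).
\]
Thus $F$ is a $(1+\epsilon)$-bi-Lipschitz embedding, and its image is closed.

Suppose that $a \in \R^n - F(X)$.
Let $F(x)$ be a nearest point of the image, and write $a - F(x) = tu$
with $t > 0$ and $|u| = 1$.
Extend the ray from $x$ asymptotic to $\gamma_u$ to a line $\sigma$
with $\sigma(0) = x$.
Then $u_+ = u$, and \eqref{eqn: straight} gives
$|F(\sigma(t)) - a| \le \alpha t < t$, a contradiction.
Hence $F$ is surjective.
\qed

\subsection{Proof of Theorem \ref{thm: main}}

Put $c := \G_0^n(X) < 3/2$.
By Lemma \ref{lem: half} and Proposition \ref{prop: manifold} (1),
every member of $\Pk_n(c)$ is an $n$-manifold.
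By Lemmas \ref{lem: growth} and \ref{lem: compact},
this class contains $X$ and a blow-down of $X$.
Proposition \ref{prop: infinity} finishes the proof.
\qed

\subsection{Proof of Theorem \ref{thm: hm}}

Put $c := \G_0^n(X) < 2$.
By Lemmas \ref{lem: hm}, \ref{lem: growth} and \ref{lem: compact},
$X$ and a blow-down of $X$ are homology $n$-manifolds in $\Pk_n(c)$.
Both are $n$-manifolds by Proposition \ref{prop: manifold} (2),
and Proposition \ref{prop: infinity} applies.
\qed

\subsection{Proof of Theorem \ref{thm: critical}}

We have $X \in \Pk_n(3/2)$.
If no space of directions of $X$ contains a tripod,
then $X$ is an $n$-manifold by Proposition \ref{prop: manifold} (1),
and we conclude by Theorem \ref{thm: hm}.
So suppose that $\Sigma_oX$ contains a tripod.
Take $f_1,f_2,f_3$ as in Lemma \ref{lem: half},
and let $E_i$ be the closure of $V_i := f_i^{-1}(H)$.

We first show that $X$ is a union of three flat half-spaces.
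Equality holds throughout \eqref{eqn: count}, for every $R$.
So no ball avoids $V_1 \cup V_2 \cup V_3$, that is, $X = E_1 \cup E_2 \cup E_3$.
Moreover, the overlap term in \eqref{eqn: overlap} must vanish
for $f = f_i$ and $A = H \cap U_R(0)$.
Taking $R$ large, we obtain
\[
|f_i(x)-f_i(y)| \ge
\min\{\, d(x,y),\ 2\langle f_i(x),e_n \rangle,\ 2\langle f_i(y),e_n \rangle \,\}
\]
for all $x,y \in V_i$.
Hence $f_i \colon V_i \to H$ is bijective, and its inverse is locally
$1$-Lipschitz.
As $H$ is convex, the inverse is $1$-Lipschitz, so it is an isometry.
Thus each $E_i$ is isometric to a closed half-space of $\R^n$,
and it is convex in $X$.
Since $X$ is geodesic, its metric is the gluing metric of the $E_i$.

It remains to determine the gluing.
Let $\{i,j,k\} = \{1,2,3\}$.
The wall $W_i := E_i - V_i$ is isometric to $\R^{n-1}$.
The set $K_{ij} := E_i \cap E_j$ is closed and convex, and contains $o$.
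It lies in $W_i \cap W_j$, because the $V_i$ are open and disjoint.
A geodesic from a point of $V_i$ to a point $w \in W_i$ extends beyond $w$,
and the extension leaves $E_i$ immediately.
Hence $w \in E_j \cup E_k$, and so
\[
W_i = K_{ij} \cup K_{ik}.
\]

Suppose that $K_{ij} = W_i$ for some $i \ne j$.
Then $W_i \subset W_j$, and so $W_i = W_j$.
Also $W_k \subset W_i \cup W_j$, so all three walls coincide.
Thus $X$ is isometric to $\R^{n-1} \times C_0(T)$.

Otherwise $n \ge 2$, and each $W_i$ is covered by the two proper closed convex
subsets $K_{ij}$ and $K_{ik}$.
Each of them contains an open half-space of $W_i$ disjoint from the other.
Hence they are half-spaces of $W_i$ facing in opposite directions.
Their intersection $K = E_1 \cap E_2 \cap E_3$ is isometric to
$\R^{n-2} \times [0,a]$ for some $a \ge 0$.
If $a > 0$, then each of $K_{12}$, $K_{13}$, $K_{23}$ extends $K$
across exactly one of its two faces, and no two use the same face.
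This is impossible, so $a = 0$.
Therefore each $E_i$ is the product of $K$ with a half-plane,
and the three half-planes are glued cyclically along their boundary rays.
So $X$ is the product of $\R^{n-2}$ with the cone over a circle of length $3\pi$,
which is homeomorphic to $\R^n$.
\qed

\end{document}
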